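\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\h}{{\rm h}}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\mathop{\rm div}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\eqdefa}{\buildrel\hbox{\footnotesize def}\over =}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\jn}{\langle n\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title[One-directional blow-up criteria for the Navier-Stokes equations]
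{Scale invariant blow-up criteria for the Navier-Stokes equations involving one derivative of the pressure or one component of the velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of the three-dimensional incompressible Navier-Stokes system cannot blow up as long as a single derivative $\partial_3p$ of the pressure belongs to the scale invariant space $L^q_tL^r_x$, with $2/q+3/r=3$ and $9/7\le r\le3$. The same holds if the gradient of a single component $u^3$ of the velocity belongs to $L^q_tL^r_x$, with $2/q+3/r=2$ and $9/4\le r<3$. Nothing is assumed on the other two components. Both results follow from a one-component criterion in critical spaces built on $L^3$. The proof shows that the energy carried by horizontal planes stays bounded, because its flux is cubic with respect to the critical norm of~$u^3$.
\end{abstract}

\maketitle

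\section{Introduction and statement of the main results}

\subsection{The Navier-Stokes equations}
The velocity $u=(u^1,u^2,u^3)$ and the pressure $p$ of a viscous incompressible fluid filling the whole space satisfy
$$
{\rm(NS)}\quad\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta u=-\nabla p\\
\dive u=0\\
u_{|t=0}=u_0\,.
\end{array}\right.
$$
The pressure will always be $p=-\sum_{i,j}\partial_i\partial_j\Delta^{-1}(u^iu^j)$. It goes back to J.~Leray~\cite{leray} that a divergence free vector field $u_0$ in $H^1(\R^3)$ generates a unique \emph{maximal regular solution} in $C([0,T^\star[;H^1)$. On $]0,T^\star[$ this solution is a smooth function of time with values in $H^\infty\eqdefa\bigcap_mH^m$. If $T^\star$ is finite, then for an absolute constant $c>0$,
\begin{equation}\label{leray}
\|u(t)\|_{L^\infty}\ge c\,(T^\star-t)^{-\frac12}\,.
\end{equation}

The system is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$. The kinetic energy, which is the basic a priori bound, is not. On the other hand the \emph{planar energy}
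$$
\sup_{x_3}\int_{\R^2}|u(t,x_1,x_2,x_3)|^2\,dx_1dx_2
$$
is scale invariant, and for two-dimensional flows it decreases in time. This is why those flows are globally regular.

Flows which are almost two-dimensional form one of the few classes of large solutions that are understood. J.-Y.~Chemin and I.~Gallagher proved in~\cite{cg} that data varying slowly in one direction generate global solutions. H.~Bahouri, J.-Y.~Chemin and I.~Gallagher~\cite{bcg} built on this to obtain the stability of global regularity under rescaled weak convergence. Their argument has two inputs: the profiles of the sequence of data become two-dimensional, and the sequence is bounded in an anisotropic Besov space which controls the planar energy.

When one zooms in on a possible singularity, nothing provides the second input. This leads to the following question.

\medskip
{\sl Does anisotropy alone, measured in a scale invariant way, prevent blow-up when no bound is assumed on the horizontal motion?}
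\medskip

\noindent A horizontal flow satisfies $u^3=0$ and $\partial_3p=0$, so it is natural to measure anisotropy through norms of these two functions.

\subsection{Anisotropic blow-up criteria and statement of the main results}
The study of criteria on $u^3$ alone started with J.~Neustupa and P.~Penel~\cite{np}. The first conditions obtained were not scale invariant (see for instance \cite{ct,kz,pokorny,zp1,zp2}). J.-Y.~Chemin and P.~Zhang~\cite{cz} reached a scale invariant condition, namely
\begin{equation}\label{hilbert}
u^3\in L^q\big(]0,T^\star[;\dot H^{\frac12+\frac2q}\big)\,.
\end{equation}
It is now known to prevent blow-up for all $q$ in $[2,\infty[$, see \cite{cgz,czz,hllz,wolf}, and it has recently been relaxed to Besov spaces built on $L^2$ in~\cite{gxz,lyz}. In particular the condition
\begin{equation}\label{grad}
\nabla u^3\in L^q\big(]0,T^\star[;L^r\big)\with\frac2q+\frac3r=2
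\end{equation}
prevents blow-up when $3/2<r\le2$. Beyond the exponent $2$, the best results are those of D.~Chae and J.~Wolf~\cite{cw}, who treat $u^3\in L^q_tL^r_x$ with $2/q+3/r<1$, and of W.~Wang, D.~Wu and Z.~Zhang~\cite{wwz}, who reach $2/q+3/r=1$ when $L^q_t$ is replaced by the Lorentz space $L^{q,1}_t$. To our knowledge, (\ref{grad}) was open for every $r>2$.

Concerning the pressure, L.~Berselli and G.~Galdi~\cite{bg} proved that there is no blow-up if the full gradient $\nabla p$ belongs to $L^q_tL^r_x$, with $2/q+3/r=3$ and $9/7\le r\le3$. C.~Cao and E.~Titi~\cite{ct} showed that $\partial_3p$ is enough under the subcritical condition $2/q+3/r<20/7$, $r>21/16$. That condition has since been improved (see~\cite{zp2}), but to our knowledge the scale invariant line had not been reached.

Our results are expressed through the following quantities.

\begin{defi}
{\sl For $s$ in $]0,1[$, we denote by
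$$
\|a\|_{B^s}\eqdefa\sup_{h\neq0}|h|^{-s}\|a(\cdot+h)-a\|_{L^3(\R^3)}
$$
the norm of the homogeneous Besov space $\dot B^s_{3,\infty}$. We set
$$
\cN_q(a)\eqdefa\|a\|_{B^{2/q}}\quad\hbox{if}\quad2<q<3\,,\andf
\cN_3(a)\eqdefa\Big(\int_{\R^3}|a|\,|\nabla a|^2\,dx\Big)^{\frac13}.
$$}
\end{defi}

In the next three statements, $u$ is a maximal regular solution whose life span $T^\star$ is finite, $\sigma$ is any unit vector, and $T$ is any time in $]0,T^\star[$. The three integrals are scale invariant. The main result is the following.

\begin{thm}\label{main}
{\sl For all $q$ in $]2,3]$, we have
$$
\int_T^{T^\star}\cN_q\big(u(t)\cdot\sigma\big)^q\,dt=\infty\,.
$$}
\end{thm}

Its first consequence is that the theorem of~\cite{bg} holds, in the same range, with a single derivative of the pressure.

\begin{thm}\label{thmpressure}
{\sl If $9/7\le r\le3$ and $2/q+3/r=3$, then
$$
\int_T^{T^\star}\|\sigma\cdot\nabla p(t)\|_{L^r}^q\,dt=\infty\,.
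$$}
\end{thm}

The second consequence concerns Condition~(\ref{grad}).

\begin{thm}\label{thmgradient}
{\sl If $9/4\le r<3$ and $2/q+3/r=2$, then
$$
\int_T^{T^\star}\|\nabla(u(t)\cdot\sigma)\|_{L^r}^q\,dt=\infty\,.
$$}
\end{thm}

\begin{rmk}
{\sl By Sobolev embeddings, $\cN_q$ is controlled by the norm of $\dot H^{\frac12+\frac2q}$, so Theorem~{\rm\ref{main}} contains Criterion~{\rm(\ref{hilbert})} for $q$ in $]2,3]$. The converse control is false: on a slowly varying profile $a(x_1,x_2,\delta x_3)$, the two quantities are of size $\delta^{-1/3}$ and $\delta^{-1/2}$ respectively.}
\end{rmk}

\begin{rmk}
{\sl Consider a Leray solution which satisfies the energy inequality from almost every time. By weak-strong uniqueness, from almost every time on it coincides with a maximal regular solution, as long as the latter exists. It is therefore smooth on any open interval over which one of the above integrals is finite.}
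\end{rmk}

\begin{rmk}
{\sl We do not prove the conjectured criterion $u^3\in L^q_tL^r_x$ with $2/q+3/r=1$, nor the endpoint $q=\infty$ of~{\rm(\ref{hilbert})} discussed in~\cite{cgz}. Condition~{\rm(\ref{grad})} is also left open for $2<r<9/4$ and for $r\ge3$.}
\end{rmk}

\section{Structure and main ideas of the proof}\label{structure}

Following~\cite{cw,wwz}, we test the local energy equality against the backward heat kernel in the variable $x_3$. Let $M$ denote the planar energy and $\e_k$ the critical norm of $u^3$ at scale $2^{-k}$. The direct estimate of the energy flux at that scale is $\e_kM$. It requires $(\e_k)$ to be summable, whence the Lorentz space in~\cite{wwz}, whereas we only know that $(\e_k)$ belongs to $\ell^q$.

The main part of the flux is in fact bounded by $\e_k\|u\|_{L^3}^2$, the norm being taken on a horizontal slab. We shall prove that $\|u\|_{L^3}$ is of size $\e_k\sqrt M$ rather than $\sqrt M$, so that this part of the flux is of size $\e_k^3M$. To this end we split $u$, as in~\cite{cz}, into a part determined by the vertical vorticity and a part determined by $u^3$.
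\begin{itemize}
\item The vertical vorticity is transported and diffused, with source $\omega\cdot\nabla u^3$. In $L^{6/5}$ this source is controlled by $\e_k$ and by the \emph{energy} dissipation, and the planar Biot-Savart law maps $L^{6/5}$ into $L^3$.
\item The other part is not controlled by $u^3$ at low horizontal frequencies. However its \emph{increment} over one time scale is small in the energy norm.
\end{itemize}
Estimates of the vertical vorticity in $L^m$ with $m<2$ come from~\cite{cz,czz}, and the control of a vorticity norm by the energy dissipation is reminiscent of P.~Constantin's $L^1$ bound~\cite{constantin}.

\medskip
\noindent{\bf Notation.} From now on $\sigma$ is the vertical unit vector, $q$ is fixed in $]2,3]$, and
$$
s\eqdefa\frac2q\in\Big[\frac23,1\Big[\,,\qquad\gamma\eqdefa\min\{1+2s,6-4s\}\in\,]2,3[\,.
$$
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $q$, and $\jn\eqdefa(1+n^2)^{1/2}$. The index $\h$ refers to the first two variables or components. We set $w\eqdefa u^3$, $\omega\eqdefa\mathop{\rm curl}u$ and $\Omega\eqdefa\omega^3$, and we decompose
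$$
u=(v,0)+\Q u\with\Q u\eqdefa\big(\nabla_\h\Delta_\h^{-1}\dive_\h u^\h,w\big)\,.
$$
Thus $\Q$ is an orthogonal projector acting on the horizontal variables only, and $v$ is a planar divergence free vector field with curl $\Omega$. We denote by $\cR(u)$ the family of all the functions $\partial_a\partial_b\Delta^{-1}(u^iu^j)$, with indices in $\{1,2,3\}$. The pressure and the products $u^iu^j$ are linear combinations of its members.

For $y$ in $\R$ we define the slab $S_y\eqdefa\R^2\times[y,y+1]$. If $J$ is an interval of length at most $2$, we set
$$
\begin{aligned}
\|a\|_{\cE(J)}^2&\eqdefa\sup_y\Big(\|a\|^2_{L^\infty(J;L^2(S_y))}+\|\nabla a\|^2_{L^2(J\times S_y)}\Big)\,,\\
\|a\|_{\cW(J)}&\eqdefa\sup_y\|a\|_{L^4(J;L^3(S_y))}\,.
\end{aligned}
$$
The Sobolev embedding of $H^1(S_y)$ into $L^6(S_y)$ and interpolation give
\begin{equation}\label{WE}
\|a\|_{\cW(J)}\lesssim\|a\|_{\cE(J)}\,.
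\end{equation}

\medskip
Let us assume that the integral in Theorem~\ref{main} is finite. Let $\eta>0$ be a small number depending only on $q$, to be fixed in the course of the proof. After a translation in time and a rescaling, the solution is smooth on $[-2,0[$, blows up at time $0$, and
$$
\int_{-2}^0\cN_q(w(t))^q\,dt\le\eta^q\,.
$$
For $k$ in $\N$ we define
$$
b_k\eqdefa\Big(\int_{-2\cdot4^{-k}}^{-4^{-k-1}}\cN_q(w(t))^q\,dt\Big)^{\frac1q}\andf
\e_k\eqdefa\eta\,2^{-\frac k{100}}+\sum_{j=0}^k2^{-\frac{k-j}{100}}b_j\,.
$$
By definition and by Young's inequality on series,
\begin{equation}\label{envelope}
b_k\le\e_k\,,\qquad\e_j\le2^{\frac{k-j}{100}}\e_k\quad\hbox{for }j\le k\,,\andf\sum_{k\in\N}\e_k^q\lesssim\eta^q\,.
\end{equation}
In particular we may assume that $\e_k\le1$. We choose $t_k$ in $[-2\cdot4^{-k},-4^{-k}]$ such that $4^{-k}\cN_q(w(t_k))^q\le b_k^q$, and we introduce the rescaled solutions
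$$
u_k(t,x)\eqdefa2^{-k}u(4^{-k}t,2^{-k}x)\quad\hbox{on}\quad J_k\eqdefa[\tau_k,4^kt_{k+1}]\with\tau_k\eqdefa4^kt_k\,.
$$
We have $[-1,-1/2]\subset J_k\subset[-2,-1/4]$. The functions associated with $u_k$ are denoted by $p_k$, $w_k$, $v_k$, $\omega_k$ and $\Omega_k$. By scaling, the function $\beta_k(t)\eqdefa\cN_q(w_k(t))$ satisfies
\begin{equation}\label{beta}
\|\beta_k\|_{L^q(J_k)}\le b_k\andf\beta_k(\tau_k)\le b_k\,.
\end{equation}
The quantity that we want to make small is
$$
P_k\eqdefa\sup_y\|\cR(u_k)\|_{L^2(J_k;L^{3/2}(S_y))}\,,\quad\hbox{which satisfies}\quad\|u_k\|^2_{\cW(J_k)}\lesssim P_k\,.
$$
Finally we set $\lambda\eqdefa1+\|\Omega(t_0)\|_{L^\infty}$ and we fix $M_\star$ so large that
\begin{equation}\label{Mstar}
\lambda^{\frac13}\le\eta^3M_\star^{\frac16}\andf\sup_{x_3}\|\Q u(t_0,\cdot,x_3)\|^2_{L^3(\R^2)}\le\eta^3M_\star\,.
\end{equation}

\medskip
In the next three theorems we are given an integer $N$, we set
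\begin{equation}\label{M}
M\eqdefa\max\Big\{M_\star\,,\ \max_{k\le N}\|u_k\|^2_{\cE(J_k)}\Big\}<\infty\,,
\end{equation}
and $k$ ranges over $\{0,\dots,N\}$. The constants depend neither on $N$ nor on $M$. The first two statements deal with the two parts of the velocity.

\begin{thm}\label{rotational}
{\sl If $\eta$ is small enough, then $|v_k|\le V_k+V_k'$ with
$$
\sup_y\sum_{n\in\ZZ}\frac1{\jn}\|V_k\|^2_{L^4(J_k;L^3(S_{y+n}))}\lesssim\e_k^2M\andf\|V'_k\|^2_{\cW(J_k)}\lesssim\e_k^3M\,.
$$}
\end{thm}

\begin{thm}\label{potential}
{\sl Let $\Theta\ge1$ be such that $P_j\le\Theta\,\e_j^2M$ for all $j\le N$. Then
$$
\|\Q u_k\|^2_{\cW(J_k)}\lesssim\Theta\,\e_k^\gamma M\,.
$$}
\end{thm}

The third statement estimates the flux of planar energy. For negative $t$, we define
$$
\Phi_y(t,x)\eqdefa|t|^{-\frac12}\exp\Big(-\frac{(x_3-y)^2}{4|t|}\Big)\,.
$$

\begin{thm}\label{flux}
{\sl For all $y$ in $\R$ and $t$ in $J_k$, we have
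\begin{multline*}
\int_{\R^3}(|u_k|^2\Phi_y)(t)\,dx+\int_{\tau_k}^t\!\int_{\R^3}|\nabla u_k|^2\Phi_y\,dxdt'\\
\le\int_{\R^3}(|u_k|^2\Phi_y)(\tau_k)\,dx+C\big(b_kP_k+b_k^2P_k^{2-2s}M^{2s-1}\big)\,.
\end{multline*}}
\end{thm}

The nonlocal effects of the pressure are described by the following proposition.

\begin{prop}\label{pressure}
{\sl With the same notation, we have for all $y$ in $\R$
\begin{gather}
\label{p1}\|\cR(u_k)\|_{L^2(J_k;L^{3/2}(S_y))}\lesssim\sum_{n\in\ZZ}\frac1{\jn}\min\Big\{\|u_k\|^2_{L^4(J_k;L^3(S_{y+n}))}\,,\ \jn^{-\frac23}M\Big\}\,,\\
\label{p2}\|\cR(u_k)\|_{L^1(J_k;W^{1,3/2}(S_y))}\lesssim M\,.
\end{gather}}
\end{prop}

We shall also use the theorem of L.~Caffarelli, R.~Kohn and L.~Nirenberg~\cite{ckn} in the following form (see~\cite[Chapter~15]{rrs}). There are absolute constants $\delta_0>0$ and $C$ such that, if $\delta\le\delta_0$ and if a smooth solution satisfies
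\begin{equation}\label{ckn}
\int_{t-\frac14}^t\int_{B(x,\frac12)}\big(|u|^3+|p|^{\frac32}\big)\,dx'dt'\le\delta\,,\quad\hbox{then}\quad|u(t,x)|\le C\delta^{\frac13}\,.
\end{equation}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Let us fix $N$, and let $\Theta$ be the smallest number greater than or equal to $1$ such that $P_k\le\Theta\e_k^2M$ for all $k\le N$. Theorems~\ref{rotational} and~\ref{potential} give
$$
\|u_k\|^2_{L^4(J_k;L^3(S_{y+n}))}\lesssim\|V_k\|^2_{L^4(J_k;L^3(S_{y+n}))}+\Theta\,\e_k^\gamma M\,.
$$
We insert this in~(\ref{p1}), and use the inequality $\min\{a+b,c\}\le a+b^{\frac2\gamma}c^{1-\frac2\gamma}$. As $\gamma$ is greater than $2$, we get
$$
P_k\lesssim\e_k^2M+\Theta^{\frac2\gamma}\e_k^2M\sum_{n\in\ZZ}\jn^{-1-\frac23(1-\frac2\gamma)}\lesssim\Theta^{\frac2\gamma}\e_k^2M\,.
$$
Hence $\Theta\lesssim\Theta^{2/\gamma}$, so $\Theta\lesssim1$. In other words,
\begin{equation}\label{Psmall}
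\forall k\le N\,,\quad P_k\lesssim\e_k^2M\,.
\end{equation}

Since $q\le3$ and $6-4s-q=(q-2)(4-q)/q\ge0$, the error term in Theorem~\ref{flux} is then bounded by
$$
C\big(\e_k^3+\e_k^{6-4s}\big)M\le2C\e_k^qM\,.
$$
The other three terms of that theorem are invariant under the rescaling, up to changing $y$ into $2^{-k}y$. We may therefore write the inequalities in terms of $u$ on $[t_k,t_{k+1}]$ and add them up. For all $y$ in $\R$ and $t$ in $[t_0,t_{N+1}]$, this gives by~(\ref{envelope})
$$
\int_{\R^3}(|u|^2\Phi_y)(t)\,dx+\int_{t_0}^t\!\int_{\R^3}|\nabla u|^2\Phi_y\,dxdt'\le\|u(t_0)\|_{L^2}^2+C\eta^qM\,.
$$
We rescale again and notice that $\Phi_y\gtrsim1$ on $J_k\times S_y$. It follows that
$$
\max_{k\le N}\|u_k\|^2_{\cE(J_k)}\le C_1\|u(t_0)\|_{L^2}^2+C_1\eta^qM\,,
$$
where $C_1$ depends only on $q$. We choose $\eta$ such that $C_1\eta^q\le1/2$. Then~(\ref{M}) implies that
$$
M\le\max\big\{M_\star\,,\,2C_1\|u(t_0)\|^2_{L^2}\big\}\,,
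$$
and this bound does not depend on $N$. By~(\ref{Psmall}), the sequence $(P_k)$ goes to zero.

Any ball of radius $1/2$ is contained in a slab $S_y$, so that
$$
\sup_{x\in\R^3}\int_{-\frac34}^{-\frac12}\int_{B(x,\frac12)}\big(|u_k|^3+|p_k|^{\frac32}\big)\,dx'dt\lesssim P_k^{\frac32}\,.
$$
By~(\ref{ckn}), $\|u_k(-1/2)\|_{L^\infty}$ goes to zero. As each $u_k$ blows up at time $0$, this contradicts~(\ref{leray}).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thmpressure}}]
In this proof $q$ is the exponent of Theorem~\ref{thmpressure}. Multiplying the equation on $w$ by $|w|w$ gives
$$
\frac13\frac d{dt}\|w\|_{L^3}^3+2\,\cN_3(w)^3\le\|\partial_3p\|_{L^r}\|w\|^2_{L^{2r'}}\,.
$$
The Sobolev inequality applied to $|w|^{3/2}$ reads $\|w\|_{L^9}\lesssim\cN_3(w)$. Since $2r'$ belongs to $[3,9]$, we get by interpolation
$$
\|w\|_{L^{2r'}}\lesssim\|w\|_{L^3}^{1-\theta}\cN_3(w)^\theta\with\theta=\frac9{4r}-\frac34\,,\quad\hbox{so that}\quad\frac1q+\frac{2\theta}3=1\,.
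$$
For $t$ in $]T,T^\star[$, let $K(t)^3\eqdefa\sup_{[T,t]}\|w\|^3_{L^3}+\int_T^t\cN_3(w)^3\,dt'$. H\"older's inequality in time gives
$$
K(t)^3\lesssim\|w(T)\|^3_{L^3}+\|\partial_3p\|_{L^q(]T,T^\star[;L^r)}K(t)^2\,.
$$
If the norm of $\partial_3p$ were finite, $K$ would be bounded. This contradicts Theorem~\ref{main} for $\cN_3$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thmgradient}}]
If $9/4<r<3$, then $q$ belongs to $]2,3[$ and $2/q=2-3/r$, so the Sobolev embedding gives $\cN_q(w)\lesssim\|\nabla w\|_{L^r}$. If $r=9/4$, then $q=3$ and
$$
\cN_3(w)^3\le\|w\|_{L^9}\|\nabla w\|^2_{L^{9/4}}\lesssim\|\nabla w\|^3_{L^{9/4}}\,.
$$
In both cases Theorem~\ref{main} applies.
\end{proof}

Theorems~\ref{rotational}, \ref{potential} and~\ref{flux} are proved in Sections~\ref{secrot}, \ref{secpot} and~\ref{secflux}. They rely on some laws of product, which are established in Section~\ref{sectools} together with Proposition~\ref{pressure}.

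\section{Propagation of the vertical vorticity: proof of Theorem~\ref{rotational}}\label{secrot}

In this section, powers of signed quantities are odd: $a^\alpha\eqdefa\sgn(a)|a|^\alpha$. The vorticity has no reason to belong to $L^{6/5}$, so we truncate it at its initial level. We define
$$
\lambda_k\eqdefa4^{-k}\lambda\,,\qquad\zeta_k\eqdefa\sgn(\Omega_k)\big(|\Omega_k|-\lambda_k\big)_+\andf f_k\eqdefa\zeta_k^{\frac35}\,.
$$
The function $\zeta_k$ is Lipschitz and compactly supported in $J_k\times\R^3$, and $\zeta_0(\tau_0)=0$.

\subsection{A weighted estimate in $L^{6/5}$}
For negative $t$, let $\Psi(t,\cdot)\eqdefa e^{|t|\partial_z^2}|z|^{-\frac45}$, and let $\Psi_y(t,x)\eqdefa\Psi(t,x_3-y)$. Then
$$
\partial_t\Psi_y+\Delta\Psi_y=0\andf\Psi(4t,2z)=2^{-\frac45}\Psi(t,z)\,.
$$
Moreover, for $t$ in $[-2,-1/4]$,
\begin{equation}\label{Psi}
\langle z\rangle^{-\frac45}\lesssim\Psi(t,z)\lesssim\langle z\rangle^{-\frac45}\andf|\partial_z\Psi|\lesssim\Psi\,.
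\end{equation}

\begin{prop}\label{vorticity}
{\sl If $\eta$ is small enough, then for all $y$ in $\R$,
$$
A_{k,y}^2\eqdefa\sup_{t\in J_k}\int_{\R^3}|f_k|^2\Psi_y\,dx+\int_{J_k}\!\int_{\R^3}|\nabla f_k|^2\Psi_y\,dxdt\lesssim\big(\e_k^2M\big)^{\frac35}\,.
$$}
\end{prop}

\begin{proof}
We omit the indices $k$ and $y$ when no confusion is possible. The third component of the vorticity equation is
$$
\partial_t\Omega+u\cdot\nabla\Omega-\Delta\Omega=\omega\cdot\nabla w\,.
$$
For $\delta>0$, we multiply it by $\Gamma_\delta'(\Omega)\Psi$, where $\Gamma_\delta$ is the $C^{1,1}$ function defined by
$$
\Gamma_\delta(\Omega)\eqdefa(|\zeta|+\delta)^{\frac65}-\delta^{\frac65}-\tfrac65\,\delta^{\frac15}|\zeta|\,.
$$
We have $\Gamma_\delta''(\Omega)|\nabla\Omega|^2=\frac23|\nabla f_\delta|^2$ with $f_\delta\eqdefa\sgn(\zeta)\big((|\zeta|+\delta)^{\frac35}-\delta^{\frac35}\big)$. We integrate by parts and let $\delta$ go to zero. This shows that $f$ belongs to $L^2(J_k;H^1)$, and that $Y(t)\eqdefa\int|f|^2\Psi\,dx$ satisfies, for $t$ in $J_k$,
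\begin{equation}\label{Y}
Y(t)+\frac23\int_{\tau_k}^t\!\int|\nabla f|^2\Psi\,dxdt'\le Y(\tau_k)+\int_{J_k}\big(|I_1|+|I_2|\big)\,dt'\,,
\end{equation}
where
$$
I_1\eqdefa\int|f|^2w\,\partial_3\Psi\,dx\andf I_2\eqdefa\frac65\int f^{\frac13}\,\Psi\,\omega\cdot\nabla w\,dx\,.
$$

Let $F\eqdefa\Psi^{\frac12}f$. By~(\ref{Psi}), its norm in $L^\infty(J_k;L^2)\cap L^2(J_k;H^1)$ is at most $CA$. Estimates~(\ref{B1}) and~(\ref{B3}) of Lemma~\ref{besov}, together with the inequality $\|F\|^2_{L^3}\lesssim\|F\|_{L^2}\|F\|_{H^1}$, give
$$
|I_1|\lesssim\|wF\|_{L^2}\|F\|_{L^2}\lesssim\beta_k\|F\|_{L^2}^{1+s}\|F\|_{H^1}^{1-s}\,.
$$
To estimate $I_2$, we introduce the vector field $B\eqdefa\Psi^{\frac56}\omega$. Since $\omega$ is divergence free, (\ref{Psi}) implies that
$$
|\dive B|\lesssim|B|\andf\|B\|^2_{L^2(J_k\times\R^3)}\lesssim M\sum_{n\in\ZZ}\jn^{-\frac43}\lesssim M\,.
$$
Proposition~\ref{trilinear} gives
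$$
|I_2|=\frac65\Big|\int F^{\frac13}B\cdot\nabla w\,dx\Big|\lesssim\beta_k\|B\|_{L^2}\|F\|_{L^2}^{s-\frac23}\|F\|_{H^1}^{1-s}\,.
$$
As $\frac1q+\frac{1-s}2=\frac12$, H\"older's inequality in time and~(\ref{beta}) lead to
\begin{equation}\label{I12}
\int_{J_k}\big(|I_1|+|I_2|\big)\,dt\le Cb_kA^2+Cb_kM^{\frac12}A^{\frac13}\le(C\eta+\kappa)A^2+C_\kappa\big(b_k^2M\big)^{\frac35}
\end{equation}
for any $\kappa>0$.

Let $Z_k$ be the supremum of $Y(\tau_k)$ with respect to $y$. If $\eta$ and $\kappa$ are small enough, then~(\ref{Y}) and~(\ref{I12}) imply first that
\begin{equation}\label{AZ}
A_{k,y}^2\le3Z_k+C_\kappa'\big(b_k^2M\big)^{\frac35}\,.
\end{equation}
Inserting this back in~(\ref{I12}) and~(\ref{Y}), and decreasing $\eta$ and $\kappa$ if necessary, we find
$$
\sup_{t\in J_k}Y(t)\le2^{\frac1{10}}Z_k+C\big(b_k^2M\big)^{\frac35}\,.
$$
Now $\zeta_{k+1}(t,x)=\frac14\zeta_k(t/4,x/2)$, and $\tau_{k+1}/4$ is the right endpoint of $J_k$. By the homogeneity of $\Psi$, passing from $k$ to $k+1$ multiplies $Y$ by $2^{-\frac{12}5+3-\frac45}=2^{-\frac15}$ and changes $y$ into $2y$. Hence
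$$
Z_{k+1}\le2^{-\frac1{10}}Z_k+C\big(b_k^2M\big)^{\frac35}\andf Z_0=0\,.
$$
By~(\ref{envelope}) we infer that $Z_k\lesssim(\e_k^2M)^{\frac35}$, and~(\ref{AZ}) concludes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{rotational}}
Let us fix $t$ and $x_3$ and work on $\R^2$. For any $\ell>0$ we have
$$
v_k=e^{\ell^2\Delta_\h}v_k-\int_0^{\ell^2}\nabla_\h^\perp e^{\tau\Delta_\h}\Omega_k\,d\tau\with\nabla_\h^\perp\eqdefa(-\partial_2,\partial_1)\,.
$$
The kernel of the last operator is bounded by $C/|x_\h|$, and its $L^1$ norm is at most $C\ell$. Since $|\Omega_k-\zeta_k|\le\lambda_k$, we get
$$
|v_k|\le V_k+C\ell\lambda_k+C\ell^{-1}\|v_k\|_{L^2(\R^2)}\with V_k\eqdefa\frac C{|x_\h|}\star|\zeta_k|\,.
$$
Optimizing in $\ell$, we obtain $|v_k|\le V_k+V_k'$ with
$$
V_k'\eqdefa\min\Big\{|v_k|\,,\ C\lambda_k^{\frac12}\|v_k\|_{L^2(\R^2)}^{\frac12}\Big\}\,.
$$

We have $\|V_k'\|^3_{L^3(\R^2)}\lesssim\lambda_k^{1/2}\|u_k\|_{L^2(\R^2)}^{5/2}$. The one-dimensional Gagliardo-Nirenberg inequality, applied to the function $x_3\mapsto\|u_k\|_{L^2(\R^2)}$, then gives
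$$
\|V_k'\|_{L^3(S_y)}\lesssim\lambda_k^{\frac16}\|u_k\|_{L^2(S_y)}^{\frac34}\|u_k\|_{H^1(S_y)}^{\frac1{12}}\,.
$$
Thanks to~(\ref{Mstar}), we infer that
$$
\|V_k'\|^2_{\cW(J_k)}\lesssim2^{-\frac{2k}3}\lambda^{\frac13}M^{\frac56}\le2^{-\frac{2k}3}\eta^3M\le\e_k^3M\,.
$$

Let us turn to $V_k$. By the Hardy-Littlewood-Sobolev inequality,
$$
\|V_k\|_{L^3(\R^2)}\lesssim\|\zeta_k\|_{L^{6/5}(\R^2)}=\|f_k\|_{L^2(\R^2)}^{\frac53}\,.
$$
On a unit interval one has $\|\phi\|_{L^5}\lesssim\|\phi\|_{L^2}^{7/10}\|\phi\|_{H^1}^{3/10}$. Applying this to $\phi(x_3)=\|f_k\|_{L^2(\R^2)}$, we find that on any slab $S=S_{y+n}$,
$$
\|V_k\|^2_{L^4(J_k;L^3(S))}\lesssim\|f_k\|^{\frac73}_{L^\infty(J_k;L^2(S))}\|f_k\|_{L^2(J_k;H^1(S))}\,.
$$
The first factor is at most $CA_{k,y+n}^{7/3}$. For the second one, the Cauchy-Schwarz inequality and~(\ref{Psi}) give
$$
\sum_{n\in\ZZ}\frac1{\jn}\|f_k\|_{L^2(J_k;H^1(S_{y+n}))}\lesssim\Big(\sum_{n\in\ZZ}\jn^{-\frac65}\Big)^{\frac12}A_{k,y}\,.
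$$
The sum in Theorem~\ref{rotational} is thus bounded by $C\sup_yA_{k,y}^{10/3}$, hence by $C\e_k^2M$ in view of Proposition~\ref{vorticity}. \qed

\section{The part determined by the vertical velocity: proof of Theorem~\ref{potential}}\label{secpot}

\subsection{The structure of the nonlinear term}
Summing over repeated indices $a$ and $b$ in $\{1,2\}$, we have
$$
p+w^2=\Delta^{-1}\partial_a\big(\partial_a(w^2)-\partial_b(u^au^b)-2\partial_3(u^aw)\big)\,.
$$
It follows that
\begin{equation}\label{Pi}
\partial_3(p+w^2)=\dive_\h\Pi\,,
\end{equation}
where the two components of $\Pi$ are linear combinations of members of $\cR(u)$. The system (NS) can therefore be written
\begin{equation}\label{form}
\partial_tu-\Delta u=\partial_1G_1+\partial_2G_2-\partial_3(wu^\h,0)\,,
\end{equation}
where the components of $G_1$ and $G_2$ are again linear combinations of members of $\cR(u)$.

The last term will be handled as follows. We apply~(\ref{B3}) to $F=u_k{\bf 1}_{S_y}$, and we use H\"older's inequality in time with $\frac2q+(1-s)=1$. This gives
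\begin{equation}\label{wu}
\sup_y\|w_ku_k\|^2_{L^2(J_k\times S_y)}\lesssim b_k^2M^{2s-1}\|u_k\|_{\cW(J_k)}^{4-4s}\lesssim b_k^2P_k^{2-2s}M^{2s-1}\,.
\end{equation}

\subsection{The increment over one time scale}
For $t$ in $J_k$, let
$$
U_k(t)\eqdefa\Q\big(u_k(t)-e^{(t-\tau_k)\Delta}u_k(\tau_k)\big)\,.
$$

\begin{prop}\label{increment}
{\sl We have
$$
\|U_k\|^2_{\cE(J_k)}\lesssim b_kP_k^sM^{1-s}+b_k^2P_k^{2-2s}M^{2s-1}\,.
$$}
\end{prop}

\begin{proof}
We omit the index $k$ on functions. The vector field $U$ is divergence free and $U^\h$ is a horizontal gradient, so
\begin{equation}\label{gradU}
\nabla_\h U^\h=-\nabla_\h^2\Delta_\h^{-1}\partial_3U^3\,.
\end{equation}
The heat flow does not increase the $B^s$ norm. Hence by~(\ref{B1}) and~(\ref{beta}),
\begin{equation}\label{U3}
\|U^3(t)\|_{B^s}\lesssim\beta_k(t)+b_k\,.
\end{equation}

Let $\psi(x)\eqdefa e^{-\langle x_3-y\rangle}$, so that $|\nabla\psi|+|\Delta\psi|\lesssim\psi$. As $\psi$ depends only on $x_3$, we have $\Q(\psi U)=\psi U$. An energy estimate based on~(\ref{form}) therefore gives
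\begin{equation}\label{Uenergy}
\begin{aligned}
\frac d{dt}\int|U|^2\psi\,dx+\int|\nabla U|^2\psi\,dx&\le C\int|U|^2\psi\,dx+C\int|wu|^2\psi\,dx\\
&\qquad+2\sum_{a=1}^2\Big|\int\psi\,G_a\cdot\partial_aU\,dx\Big|\,.
\end{aligned}
\end{equation}
The operator $\nabla_\h^2\Delta_\h^{-1}$ is bounded on $L^{3/2}(\R^3)$ and commutes with derivatives. By~(\ref{gradU}), (\ref{U3}) and~(\ref{B4}), the last term of~(\ref{Uenergy}) is thus at most
$$
C(\beta_k+b_k)\,\|\psi\,\cR(u)\|_{L^{3/2}}^s\,\|\nabla(\psi\,\cR(u))\|_{L^{3/2}}^{1-s}\,.
$$
Summing over slabs and using~(\ref{p2}), we have
$$
\|\psi\,\cR(u)\|_{L^2(J_k;L^{3/2})}\lesssim P_k\andf\|\nabla(\psi\,\cR(u))\|_{L^1(J_k;L^{3/2})}\lesssim M\,.
$$
Since $\frac1q+\frac s2+(1-s)=1$, the integral of that term over $J_k$ is bounded by $Cb_kP_k^sM^{1-s}$. The term containing $wu$ is estimated by~(\ref{wu}). As $U(\tau_k)=0$ and $\psi\gtrsim1$ on $S_y$, Gronwall's lemma gives the result.
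\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{potential}}
Let $X_j\eqdefa\|U_j\|_{\cE(J_j)}$. Under the assumption of the theorem, Proposition~\ref{increment} gives
\begin{equation}\label{Xj}
X_j^2\lesssim\Theta\big(\e_j^{1+2s}+\e_j^{6-4s}\big)M\lesssim\Theta\,\e_j^\gamma M\,.
\end{equation}
In the original variables, for $t$ in $[t_k,t_{k+1}]$, we have the telescopic sum
$$
\Q u(t)=\Q\big(u(t)-e^{(t-t_k)\Delta}u(t_k)\big)+\sum_{j=0}^{k-1}e^{(t-t_{j+1})\Delta}D_j+e^{(t-t_0)\Delta}\Q u(t_0)\,,
$$
where $D_j\eqdefa\Q\big(u(t_{j+1})-e^{(t_{j+1}-t_j)\Delta}u(t_j)\big)$. By scaling,
\begin{equation}\label{Dj}
\sup_y\ 2^j\int_y^{y+2^{-j}}\|D_j(\cdot,x_3)\|^2_{L^2(\R^2)}\,dx_3\le X_j^2\,.
\end{equation}
Let us estimate the norm in $\cW(J_k)$ of each term, after rescaling by $2^{-k}$.

The first term becomes $U_k$, and contributes $CX_k$ by~(\ref{WE}). The term $j=k-1$ contributes $CX_{k-1}$, by~(\ref{Dj}), (\ref{WE}) and the energy estimate with weight $\psi$ for the heat equation.

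For the other terms we use the norm $\sup_{x_3}\|\cdot\|_{L^3(\R^2)}$. It dominates the $L^3$ norm on unit slabs, and the rescaling multiplies it by $2^{-k/3}$. If $j\le k-2$, then $\tau\eqdefa t-t_{j+1}$ is comparable to $4^{-j}$. The vertical heat kernel averages over a length $2^{-j}$, and the horizontal one maps $L^2(\R^2)$ into $L^3(\R^2)$ with norm $C\tau^{-1/6}$. So~(\ref{Dj}) gives
$$
\sup_{x_3}\|e^{\tau\Delta}D_j\|_{L^3(\R^2)}\lesssim2^{\frac j3}X_j\,.
$$
The last term is estimated by~(\ref{Mstar}). Altogether,
$$
\|\Q u_k\|_{\cW(J_k)}\lesssim\sum_{j=0}^k2^{-\frac{k-j}3}X_j+2^{-\frac k3}\big(\eta^3M\big)^{\frac12}\,.
$$
By~(\ref{Xj}) and~(\ref{envelope}), the right-hand side is at most $C(\Theta\e_k^\gamma M)^{1/2}$. \qed

\section{The flux of planar energy: proof of Theorem~\ref{flux}}\label{secflux}

We omit the indices $k$ and $y$ on functions. Since $\partial_t\Phi+\Delta\Phi=0$, the local energy equality reads
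$$
\frac d{dt}\int|u|^2\Phi\,dx+2\int|\nabla u|^2\Phi\,dx=\int H\,w\,\partial_3\Phi\,dx\with H\eqdefa|u|^2+2p\,.
$$
The low frequencies of $w$ are not controlled in $L^3$, so we integrate them by parts. Let $\bar w\eqdefa S_0w$ be the low frequency part of $w$, as defined in Section~\ref{sectools}. We write $H=|u^\h|^2-w^2+2(p+w^2)$ and use~(\ref{Pi}). This gives
$$
\begin{aligned}
\int H\,w\,\partial_3\Phi\,dx&=\int\Big(H(w-\bar w)\,\partial_3\Phi-H\,\partial_3\bar w\,\Phi+2\,\Pi\cdot\nabla_\h\bar w\,\Phi\Big)dx\\
&\qquad-\int\bar w\,\partial_3\big(|u^\h|^2-w^2\big)\Phi\,dx\,.
\end{aligned}
$$

On $J_k$ we have $\Phi+|\partial_3\Phi|\lesssim e^{-|x_3-y|}$. By~(\ref{B1}) and~(\ref{B2}), the first integral on the right-hand side is therefore at most
$$
C\beta_k\big\|e^{-|x_3-y|}\cR(u)\big\|_{L^{3/2}}\,.
$$
As $q\ge2$, the integral of this quantity over $J_k$ is bounded by $Cb_kP_k$.

The second integral is at most
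$$
\int|\nabla u|^2\Phi\,dx+\int|\bar wu|^2\Phi\,dx\,.
$$
The first of these terms is absorbed by the dissipation. Since $\|\bar w\|_{B^s}\lesssim\beta_k$, Estimate~(\ref{wu}) holds with $\bar w$ in place of $w$. The integral over $J_k$ of the other term is thus bounded by $Cb_k^2P_k^{2-2s}M^{2s-1}$, and the theorem follows. \qed

\section{Some results on products and on the pressure}\label{sectools}

\subsection{Laws of product}
We use the standard isotropic Littlewood-Paley operators (see~\cite{bcd}). When it acts on a function, $S_j$ denotes a smooth truncation to frequencies $|\xi|\lesssim2^j$, and $\Delta_j\eqdefa S_{j+1}-S_j$.

\begin{lem}\label{besov}
{\sl Let $a$ be in $H^\infty$. We have
\begin{gather}
\label{B1}\|a\|_{B^s}\lesssim\cN_q(a)\,,\\
\label{B2}\|a-S_0a\|_{L^3}+\|\nabla S_0a\|_{L^3}+\|S_0a\|_{B^s}\lesssim\|a\|_{B^s}\,.
\end{gather}
Moreover, for any function $F$ such that the right-hand side is finite,
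\begin{gather}
\label{B3}\|aF\|_{L^2}\lesssim\|a\|_{B^s}\|F\|_{L^2}^{2s-1}\|F\|_{L^3}^{2-2s}\,,\\
\label{B4}\Big|\int F\,\nabla a\,dx\Big|\lesssim\|a\|_{B^s}\|F\|_{L^{3/2}}^s\|\nabla F\|_{L^{3/2}}^{1-s}\,.
\end{gather}}
\end{lem}

\begin{proof}
Inequality~(\ref{B1}) needs a proof only if $q=3$. Then $g\eqdefa|a|^{1/2}a$ satisfies $\|\nabla g\|_{L^2}^2=\frac94\cN_3(a)^3$, and $a$ is a H\"older function of $g$ with exponent $2/3$. Hence
$$
\|a(\cdot+h)-a\|_{L^3}\lesssim\|g(\cdot+h)-g\|_{L^2}^{\frac23}\lesssim|h|^{\frac23}\cN_3(a)\,.
$$

We may now assume that $\|a\|_{B^s}=1$, so that $\|\Delta_ja\|_{L^3}\lesssim2^{-js}$. As $1/2<s<1$, Bernstein's inequalities give for all $j$ in $\ZZ$
$$
\begin{gathered}
\|S_ja\|_{L^\infty}+\|\nabla S_ja\|_{L^3}\lesssim2^{j(1-s)}\,,\\
\|a-S_ja\|_{L^3}\lesssim2^{-js}\andf\|a-S_ja\|_{L^6}\lesssim2^{j(\frac12-s)}\,.
\end{gathered}
$$
This proves~(\ref{B2}), since $S_0$ is the convolution with an integrable kernel. It also gives
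$$
\begin{aligned}
\|aF\|_{L^2}&\lesssim2^{j(1-s)}\|F\|_{L^2}+2^{j(\frac12-s)}\|F\|_{L^3}\,,\\
\Big|\int F\,\nabla a\,dx\Big|&\lesssim2^{j(1-s)}\|F\|_{L^{3/2}}+2^{-js}\|\nabla F\|_{L^{3/2}}\,.
\end{aligned}
$$
Optimizing in $j$ yields~(\ref{B3}) and~(\ref{B4}).
\end{proof}

The next proposition is the estimate of the stretching term. It shares one derivative between $a$ and $F^{1/3}$, and the only regularity it requires of $B$ bears on its divergence.

\begin{prop}\label{trilinear}
{\sl Let $a$ be in $H^\infty$, let $F$ be in $H^1$, and let $B$ be a vector field such that $B$ and $\dive B$ are in $L^2$. Then
$$
\Big|\int F^{\frac13}\,B\cdot\nabla a\,dx\Big|\lesssim\cN_q(a)\big(\|B\|_{L^2}+\|\dive B\|_{L^2}\big)\|F\|_{L^2}^{s-\frac23}\|F\|_{H^1}^{1-s}\,.
$$}
\end{prop}

\begin{proof}
Let $I$ be the integral and $\theta\eqdefa F^{1/3}$. By homogeneity we may assume that $\cN_q(a)=1$ and $\|B\|_{L^2}+\|\dive B\|_{L^2}=1$.

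\smallskip
Let us start with the case $q<3$. We have $\|\theta\|_{L^6}=\|F\|_{L^2}^{1/3}$ and
$$
\|\theta(\cdot+h)-\theta\|_{L^6}\lesssim\|F(\cdot+h)-F\|_{L^2}^{\frac13}\,.
$$
It follows that for $j\ge0$,
$$
\|\theta-S_j\theta\|_{L^6}+2^{-j}\|\nabla S_j\theta\|_{L^6}+2^{-j}\|S_j\theta\|_{L^6}\lesssim m_j\eqdefa\min\big\{\|F\|_{L^2},2^{-j}\|F\|_{H^1}\big\}^{\frac13}.
$$
An integration by parts gives
\begin{multline*}
\int\theta\,B\cdot\nabla\Delta_ja\,dx=\int(\theta-S_j\theta)\,B\cdot\nabla\Delta_ja\,dx\\
-\int\Delta_ja\,\big(B\cdot\nabla S_j\theta+S_j\theta\,\dive B\big)\,dx\,.
\end{multline*}
By H\"older's inequality with $\frac16+\frac12+\frac13=1$, this is bounded by $C2^{j(1-s)}m_j$. By~(\ref{B2}), the contribution of $S_0a$ is bounded by $Cm_0$. As $0<1-s<1/3$, we conclude that
$$
|I|\lesssim\sum_{j\ge0}2^{j(1-s)}m_j\lesssim\|F\|_{L^2}^{\frac13}\Big(\frac{\|F\|_{H^1}}{\|F\|_{L^2}}\Big)^{1-s}.
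$$

\smallskip
When $q=3$ this series diverges, and we split according to amplitudes instead of frequencies. Let $\chi$ be a smooth odd function such that $\chi(\xi)=\xi$ on $[-1,1]$ and $\chi'$ is supported in $[-2,2]$. For $\mu>0$, we define
$$
G\eqdefa\mu F\,\chi(\xi)\with\xi\eqdefa\frac a{\mu|F|^{2/3}}
$$
where $F\neq0$, and $G\eqdefa0$ where $F=0$. Then $G$ is a locally Lipschitz function of $(F,a)$. Its gradient vanishes almost everywhere on the set where $F=0$, and elsewhere
$$
\nabla G=\theta\,\chi'(\xi)\nabla a+\mu\Big(\chi(\xi)-\frac23\,\xi\chi'(\xi)\Big)\nabla F\,.
$$
In particular $G$ belongs to $H^1$, and $|G|\lesssim\mu|F|$. Integrating $B\cdot\nabla G$ by parts, we get
$$
\Big|\int_{\{F\neq0\}}\theta\,\chi'(\xi)\,B\cdot\nabla a\,dx\Big|\lesssim\mu\|F\|_{H^1}\,.
$$
On the other hand, wherever $\chi'(\xi)\neq1$ we have $|\theta|\le(|a|/\mu)^{1/2}$. Hence
$$
\Big|\int_{\{F\neq0\}}\theta\,\big(1-\chi'(\xi)\big)\,B\cdot\nabla a\,dx\Big|\lesssim\mu^{-\frac12}\big\||a|^{\frac12}\nabla a\big\|_{L^2}=\mu^{-\frac12}\,.
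$$
The choice $\mu=\|F\|_{H^1}^{-2/3}$ gives $|I|\lesssim\|F\|_{H^1}^{1/3}$, which is the result for $s=2/3$.
\end{proof}

\subsection{Proof of Proposition~\ref{pressure}}
Let $\varphi$ be a smooth function of $x_3-y$ with values in $[0,1]$, equal to $1$ for $x_3$ in $[y-1,y+2]$ and supported where $x_3$ is in $[y-2,y+3]$. We split each product $u_k^iu_k^j$ into $\varphi\,u_k^iu_k^j$ and $(1-\varphi)u_k^iu_k^j$. This induces a splitting $\cR(u_k)=\cR^{\rm near}+\cR^{\rm far}$.

By the Calder\'on-Zygmund theorem and the Sobolev embedding,
$$
\|\cR^{\rm near}\|_{L^{3/2}}\lesssim\sum_{|n|\le2}\|u_k\|^2_{L^3(S_{y+n})}\andf\|\nabla\cR^{\rm near}\|_{L^{3/2}}\lesssim\sum_{|n|\le2}\|u_k\|^2_{H^1(S_{y+n})}\,.
$$
In view of~(\ref{WE}), $\cR^{\rm near}$ satisfies~(\ref{p1}) and~(\ref{p2}).

Away from the origin, the kernel $K$ of $\partial_a\partial_b\Delta^{-1}$ satisfies $|K(x)|+|x|\,|\nabla K(x)|\lesssim|x|^{-3}$. Therefore
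$$
\begin{gathered}
\|K(\cdot,z)\|_{L^1(\R^2)}\lesssim|z|^{-1}\,,\qquad\|K(\cdot,z)\|_{L^{3/2}(\R^2)}\lesssim|z|^{-\frac53}\,,\\
\|\nabla K(\cdot,z)\|_{L^{3/2}(\R^2)}\lesssim|z|^{-\frac83}\,.
\end{gathered}
$$
The function $1-\varphi$ is supported in the slabs $S_{y+n}$ with $|n|\ge2$, and their distance to $S_y$ is at least $|n|/2$. Young's inequality in the horizontal variables thus gives, at each time of $J_k$,
$$
\begin{aligned}
\|\cR^{\rm far}\|_{L^{3/2}(S_y)}&\lesssim\sum_{|n|\ge2}\min\Big\{|n|^{-1}\|u_k\|^2_{L^3(S_{y+n})}\,,\ |n|^{-\frac53}M\Big\}\lesssim M\,,\\
\|\nabla\cR^{\rm far}\|_{L^{3/2}(S_y)}&\lesssim M\sum_{|n|\ge2}|n|^{-\frac83}\lesssim M\,.
\end{aligned}
$$
Taking the norms in time concludes the proof. \qed

\end{document}
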